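\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\zn}{\mathbb{Z}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\mathbf{a}}
\newcommand{\lb}{\mathbf{b}}
\newcommand{\Cerny}{\v{C}ern\'y}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defi}{Definition}

\title{Circular automata synchronize with exponentially high probability:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Aistleitner, D'Angeli, Gutierrez, Rodaro and Rosenmann that a random circular automaton $\A_n$ with $n$ states synchronizes with probability $1-O(1/n)$. The proof in fact gives
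$$
\prob{\A_n\text{ synchronizes}}=1-O\left(ne^{-n/200}\right),
$$
which confirms the exponential decay that they conjectured. The idea is to reveal the random letter in two halves. The first half merges pairs of states at linearly many different distances, and the second half gives every pair at least $n/2$ independent chances to reach one of those distances. The only probabilistic tools are the birthday estimate and the union bound.
\end{abstract}

\section{Introduction}

An \textit{automaton} $\A=(Q,L)$ consists of a finite set $Q$ of \textit{states} and a finite set $L$ of mappings $Q\to Q$, its \textit{letters}. Its \textit{order} is $|Q|$. A \textit{word} is a finite sequence of letters, and it acts on $Q$ by applying these letters from left to right. A word \textit{merges} two states if it sends them to the same state. If some word sends all of $Q$ to one state, then it is a \textit{reset word} and $\A$ \textit{synchronizes}. We use the following standard test.

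\begin{claim}\label{claim:pairs}
If every two states of $\A$ are merged by some word, then $\A$ synchronizes.
\end{claim}
\begin{proof}
Take a word whose image is as small as possible. If the image contained two states, appending a word that merges them would make it smaller.
\end{proof}

An automaton is \textit{circular} if one of its letters permutes all the states in a single cycle. This class is closely tied to the \Cerny{} conjecture, according to which a synchronizing automaton of order $n$ has a reset word of length at most $(n-1)^2$. The examples of \cite{cerny} that attain this length are circular, and the conjecture was proved for circular automata in \cite{dubuc}. We refer to \cite{volkov} for background. For random automata, the following results are the most relevant here:
\begin{itemize}
\item In \cite{berlinkov} it is shown that an automaton with two independent uniformly random letters synchronizes with probability $1-\Theta(1/n)$;
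\item In \cite{nicaud} such an automaton is shown to have, with high probability, a reset word of length $O(n\log^3 n)$, and in \cite{chapuy} this is lowered to $O(\sqrt n\log n)$;
\item In \cite{adgrr} one letter is a fixed cycle and the other is uniformly random. The authors prove that the automaton synchronizes with probability $1-O(1/n)$, and they conjecture in their Section~7 that the error term is exponentially small.
\end{itemize}

We give a simpler proof of the last result, which also settles the conjecture stated with it. From \cite{adgrr} we take the way in which a pair of states is merged: rotate it, apply the random letter, rotate it again, and apply the random letter again. This succeeds if the set of distances that the pair can reach in one step meets the set of distances at which the random letter has a collision. In \cite{adgrr} the two sets are forced to meet because their densities add up to more than $1$. The required density bounds rest on an independence criterion for the entries of a random matrix, on McDiarmid's inequality, and on a variance computation involving fifteen multigraphs.

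Here the two sets meet because the first is sampled after the second has been fixed. Any positive density of collision distances is then enough, and a crude count provides one. Revealing a random object in stages is a familiar device, known as sprinkling in the theory of random graphs and applied to random automata in \cite{nicaud}. None of the results cited in this paper is used in the proof.

Section~\ref{sec:main} states the theorem and deduces it from two lemmas, one for each half of the random letter. These are proved in Sections~\ref{sec:first} and~\ref{sec:second}. Section~\ref{sec:future} lists two remaining questions.

\section{Main result}\label{sec:main}

Let $n\geq 2$ and $\zn:=\{0,1,\ldots,n-1\}$. We consider the automaton $\A_n(\lb):=(\zn,\{\la,\lb\})$, where $\la(x)=(x+1)\bmod n$ and $\lb$ is chosen uniformly among the $n^n$ mappings $\zn\to\zn$. Thus the values $b_x:=\lb(x)$ are independent and uniform on $\zn$.

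When $n$ is prime, $\A_n(\lb)$ fails to synchronize exactly when $\lb$ is a permutation \cite{perrin,pin}, an event of probability $n!/n^n$. The failure probability is exponentially small for composite $n$ as well.

\begin{thm}[\textbf{Main result}]\label{thm:main}
For every $n\geq2$,
$$
\prob{\A_n(\lb)\text{ does not synchronize}}\leq e^{7-n/16}+\frac n2\,e^{-n/200}.
$$
In particular, $\prob{\A_n(\lb)\text{ synchronizes}}=1-O(1/n)$ as $n\to\infty$.
\end{thm}

\begin{remark}
The last assertion is the main theorem of \cite{adgrr}. Their conjecture asks for an error term $O(\alpha^n)$ with some $\alpha<1$, and Theorem~\ref{thm:main} gives this for every $\alpha\in(e^{-1/200},1)$.
\end{remark}

Throughout, we put
$$
m:=\lfloor n/2\rfloor,\qquad t:=\lceil n/100\rceil,
$$
so that $1\leq t\leq m$. We call $b_0,\ldots,b_{m-1}$ the \textit{first half} of $\lb$ and $b_m,\ldots,b_{n-1}$ its \textit{second half}.

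\begin{defi}
The set of \textit{collision distances} of the first half is
$$
\Delta:=\{z-y:\ 0\leq y<z<m,\ b_y=b_z\}\subseteq\{1,\ldots,m\}.
$$
For $d\in\{1,\ldots,m\}$, let $\E_d$ be the event that
$$
(b_x-b_{x-d})\bmod n\ \in\ \Delta\qquad\text{for some }x\in\{m,\ldots,n-1\}.
$$
Note that $0\leq x-d<x$ for all these $x$ and $d$.
\end{defi}

The first half makes $\Delta$ large, and the second half then makes each $\E_d$ likely.

\begin{lemma}\label{lemma:first}
We have $\prob{|\Delta|\leq t}\leq e^{7-n/16}$.
\end{lemma}

\begin{lemma}\label{lemma:second}
For each $d\in\{1,\ldots,m\}$, we have $\prob{|\Delta|>t\text{ and }\E_d\text{ fails}}\leq e^{-n/200}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Suppose that $\E_1,\ldots,\E_m$ all hold. Call $(q-p)\bmod n$ the \textit{gap} of an ordered pair of states $(p,q)$. A suitable power of $\la$ carries an ordered pair to any other one with the same gap.

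Any two distinct states can be ordered as a pair $(p,q)$ whose gap $d$ lies in $\{1,\ldots,m\}$. By $\E_d$, there is an $x$ such that the gap of $(b_{x-d},b_x)$ belongs to $\Delta$. It therefore equals the gap of some pair $(y,z)$ with $b_y=b_z$. For suitable $i$ and $j$ we obtain
$$
(p,q)\xrightarrow{\ \la^i\ }(x-d,x)\xrightarrow{\ \lb\ }(b_{x-d},b_x)\xrightarrow{\ \la^j\ }(y,z)\xrightarrow{\ \lb\ }(b_y,b_z),
$$
so $p$ and $q$ are merged. By Claim~\ref{claim:pairs}, $\A_n(\lb)$ synchronizes. Hence
$$
\prob{\A_n(\lb)\text{ does not synchronize}}
\leq\prob{|\Delta|\leq t}+\sum_{d=1}^{m}\prob{|\Delta|>t\text{ and }\E_d\text{ fails}},
$$
and Lemmas~\ref{lemma:first} and~\ref{lemma:second} give the stated bound.
\end{proof}

\section{Proof of Lemma~\ref{lemma:first}}\label{sec:first}

By the birthday estimate, a first half without any collision is exponentially unlikely. We show that permitting collisions at $t$ prescribed distances raises this probability by a factor of at most $e^t$, and then sum over the choices of these distances.

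\begin{claim}\label{claim:birthday}
If $T\subseteq\{1,\ldots,m\}$ and $|T|=t$, then $\prob{\Delta\subseteq T}\leq e^{t+1/2-n/8}$.
\end{claim}

\begin{proof}[\textbf{Proof}]
Let $N_k:=n(n-1)\cdots(n-k+1)$ be the number of sequences of $k$ distinct states, with $N_0=1$. Every factor of $N_m$ is at least $n/2$, so $N_{m-j}\leq(2/n)^jN_m$ for $0\leq j\leq m$.

Call a position $z<m$ a \textit{repeat} if $b_z=b_y$ for some $y<z$. A first half with $\Delta\subseteq T$ and exactly $j$ repeats can be rebuilt, from left to right, from the following data:
\begin{itemize}
\item the set of repeats, for which there are at most $\binom mj$ choices;
\item for each repeat $z$, the distance $z-y\in T$ back to an earlier position with the same value, giving at most $t^j$ choices in all;
\item the values at the other positions, which are distinct, giving $N_{m-j}$ choices.
\end{itemize}
Since $2m\leq n$, the number of first halves with $\Delta\subseteq T$ is at most
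$$
\sum_{j=0}^m\binom mj t^jN_{m-j}\leq N_m\left(1+\frac{2t}{n}\right)^m\leq e^tN_m.
$$
There are $n^m$ equally likely first halves, and
$$
\frac{N_m}{n^m}=\prod_{i=0}^{m-1}\left(1-\frac in\right)\leq e^{-m(m-1)/(2n)}\leq e^{1/2-n/8},
$$
because $4m(m-1)\geq(n-1)(n-3)\geq n^2-4n$. The claim follows.
\end{proof}

If $|\Delta|\leq t$, then $\Delta$ lies in a $t$-element subset of $\{1,\ldots,m\}$. The number of such subsets is $\binom mt\leq(em/t)^t\leq(50e)^t\leq e^{5t}$. The union bound, Claim~\ref{claim:birthday} and $t\leq n/100+1$ now give
$$
\prob{|\Delta|\leq t}\leq e^{6t+1/2-n/8}\leq e^{7-n/16}.
$$
This proves Lemma~\ref{lemma:first}.\qed

\section{Proof of Lemma~\ref{lemma:second}}\label{sec:second}

Condition on any first half with $|\Delta|>t$. This fixes $\Delta$. Now reveal $b_m,\ldots,b_{n-1}$ in this order. When $b_x$ is revealed, $b_{x-d}$ is already known. So, whatever the earlier values are, $(b_x-b_{x-d})\bmod n$ is uniform on $\zn$, and it misses $\Delta$ with probability $1-|\Delta|/n$. The event $\E_d$ fails only if all $n-m\geq n/2$ steps miss, which has conditional probability
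$$
\left(1-\frac{|\Delta|}{n}\right)^{n-m}\leq e^{-|\Delta|/2}\leq e^{-n/200}.
$$
Averaging over the first half proves Lemma~\ref{lemma:second}.\qed

\section{Future work}\label{sec:future}

\begin{itemize}
\item The constant $1/200$ was chosen for ease of checking, and the argument does not identify the true rate of decay. Two obstructions give lower bounds for the failure probability. With probability $n!/n^n\geq e^{-n}$, the letter $\lb$ is a permutation. For even $n$, with probability $2^{1-n}$, the parity of $b_x-x$ is the same for all $x$, and then no word merges states of opposite parity. Do these two events account for asymptotically all failures?
\item In \cite{adgrr} it is proposed to replace $\la$ by a permutation with a bounded number of cycles of nearly equal lengths. The orbits of $\la$ on pairs of states would then take the place of the gaps. It would be interesting to know for which permutations a two-stage argument still works.
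\end{itemize}

\begin{thebibliography}{}

\bibitem[Aistleitner et~al., 2021]{adgrr}
Aistleitner, C., D'Angeli, D., Gutierrez, A., Rodaro, E., and Rosenmann, A. (2021).
\newblock Circular automata synchronize with high probability.
\newblock {\em J. Combin. Theory Ser. A}, 178:105356. arXiv:1906.02602.

\bibitem[Berlinkov, 2016]{berlinkov}
Berlinkov, M.~V. (2016).
\newblock On the probability of being synchronizable.
\newblock In {\em Algorithms and Discrete Applied Mathematics}, volume 9602 of {\em Lecture Notes in Comput. Sci.}, pages 73--84. Springer.

\bibitem[\v{C}ern\'y, 1964]{cerny}
\v{C}ern\'y, J. (1964).
\newblock Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi.
\newblock {\em Mat.-Fyz. \v{C}asopis}, 14:208--216.

\bibitem[Chapuy and Perarnau, 2023]{chapuy}
Chapuy, G. and Perarnau, G. (2023).
\newblock Short synchronizing words for random automata.
\newblock In {\em Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA 2023)}. Full version: arXiv:2207.14108.

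\bibitem[Dubuc, 1998]{dubuc}
Dubuc, L. (1998).
\newblock Sur les automates circulaires et la conjecture de \v{C}ern\'y.
\newblock {\em RAIRO Theor. Inform. Appl.}, 32(1-3):21--34.

\bibitem[Nicaud, 2019]{nicaud}
Nicaud, C. (2019).
\newblock The \v{C}ern\'y conjecture holds with high probability.
\newblock {\em J. Autom. Lang. Comb.}, 24(2-4):343--365.

\bibitem[Perrin, 1977]{perrin}
Perrin, D. (1977).
\newblock Codes asynchrones.
\newblock {\em Bull. Soc. Math. France}, 105:385--404.

\bibitem[Pin, 1978]{pin}
Pin, J.-E. (1978).
\newblock Sur un cas particulier de la conjecture de \v{C}ern\'y.
\newblock In {\em Automata, Languages and Programming}, volume~62 of {\em Lecture Notes in Comput. Sci.}, pages 345--352. Springer.

\bibitem[Volkov, 2008]{volkov}
Volkov, M.~V. (2008).
\newblock Synchronizing automata and the \v{C}ern\'y conjecture.
\newblock In {\em Language and Automata Theory and Applications}, pages 11--27. Springer.

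\end{thebibliography}

\end{document}
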